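\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,xspace}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\yes}{\textsc{yes}\xspace}
\newcommand{\no}{\textsc{no}\xspace}
\newcommand{\HPG}{\textsc{Hitting Paths in a Graph}\xspace}
\newcommand{\HS}{\textsc{Hitting Set}\xspace}
\newcommand{\SAT}{\textsc{CNF-SAT}\xspace}

\title{Hitting Paths in Graphs with Few Branch Vertices:\\
Branching on 2-SAT Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \HPG we are given a graph~$G$, a list of simple paths in~$G$ and an
integer~$t$, and we ask for at most $t$ vertices that meet every listed path.
Jansen solved this problem in time $\Os(32^k)$, where $k$ is the cyclomatic
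number of~$G$. We show that it remains fixed-parameter tractable for a smaller
parameter, the number~$s$ of vertices of degree at least three in the 2-core
of~$G$. We give a deterministic algorithm with running time $\Os(3^s)$ and a
randomized one with running time $\Os((8/3)^s)$. As $s\le 2k$, these run in time
$\Os(9^k)$ and $\Os(7.12^k)$. Both algorithms use an unsatisfiable 2-SAT formula
to locate the places where a solution must spend an additional vertex. We also
show that base two is out of reach for both parameters: a running time of
$\Os(2.0036^s)$ or $\Os(2.08^k)$ would give an exponential improvement over
exhaustive search for \SAT with clauses of unbounded width.
\end{abstract}

\section{Introduction}

An instance of \HS is easy when its sets are connected subgraphs of a tree,
because a greedy algorithm then finds an optimal solution. Jansen~\cite{Jansen}
asked how much of this survives when the tree is replaced by a graph~$G$ with few
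cycles. He measured the distance to a tree by the cyclomatic number~$k$, the
number of edges that must be deleted to make $G$ acyclic. For subtrees with three
leaves he proved W[1]-hardness. For simple paths, his main theorem gives an
algorithm with running time $\Os(2^{5k})$, where $\Os$ hides factors polynomial
in the input size. He also proved that hitting paths is NP-complete on graphs
with feedback vertex number two. This leaves two questions. Is there a parameter
smaller than~$k$ for which hitting paths is still tractable? And how far can the
base $32$ be lowered?

\textbf{Our results.}
A \emph{branch vertex} of~$G$ is a vertex that has degree at least three in the
2-core of~$G$. The number $s$ of branch vertices is at most~$2k$, and it can be
much smaller: many cycles glued together at one vertex have $s=1$. We prove that
hitting paths is fixed-parameter tractable parameterized by~$s$ alone. It can be
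solved deterministically in time $\Os(3^s)$, and with one-sided error in time
$\Os((8/3)^s)$. For the cyclomatic number this lowers the base from $32$ to~$9$,
and to $64/9<7.12$ if randomness is allowed.

The branch vertices cut the 2-core into paths, which we call threads. Jansen's
algorithm guesses which branch vertices are in the solution, and it guesses for
every thread whether the solution spends one vertex more than the thread needs by
itself. A 2-SAT formula then tests the guess. The number of threads is not
bounded in terms of~$s$, so we have to avoid the second guess. We show that the
threads with an additional vertex can be assumed to form a forest on the branch
vertices. Given a root for each tree, we test the candidate solution that takes
all other branch vertices instead. If the test fails, the 2-SAT formula names two
threads, one of which belongs to the forest. The forest can therefore be grown
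from its roots by two-way branching. The randomized algorithm saves on the
guessing of the roots by tolerating several roots per tree.

On a complete graph our problem is \HS on $s$ elements, where exhaustive search
takes $\Os(2^s)$ time. It is natural to hope that $\Os(2^s)$ suffices in general,
or that $\Os(2^k)$ is the right bound for the cyclomatic number. We prove that
both hopes fail, unless \SAT with clauses of unbounded width can be solved in
time $\Os((2-\varepsilon)^n)$. Our upper and lower bounds do not match, and the
optimal bases remain open. Table~\ref{tab:results} lists the bounds.

\begin{table}[t]
\caption{The base of the exponential factor for \HPG. The lower bounds assume the
CNF hypothesis of Section~\ref{sec:prelim}.}
\label{tab:results}
\centering
\begin{tabular}{@{}l@{\quad}c@{\quad}l@{\quad}l@{\quad}l@{}}
\toprule
parameter & Jansen & deterministic & randomized & impossible\\
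\midrule
branch vertices $s$ & -- & $3$ (Thm.~\ref{thm:det}) & $8/3$ (Thm.~\ref{thm:rand})
 & $2.0036$ (Thm.~\ref{thm:lbs})\\
cyclomatic number $k$ & $32$ & $9$ (Cor.~\ref{cor:k}) & $64/9$ (Cor.~\ref{cor:k})
 & $2.08$ (Thm.~\ref{thm:lbk})\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Related work.}
The closest earlier work is Jansen's~\cite{Jansen}, and we know of no previous
improvement of his bound. We take from it the preprocessing, the decomposition
into threads, and the fact that the problem reduces to 2-SAT once all budgets are
fixed. Aravind and Saxena~\cite{AS} applied his algorithm to \textsc{Terminal
Monitoring Set}, where one must hit some shortest path between each of several
pairs of vertices. Gima et al.~\cite{Gima} showed that this problem is
NP-complete on graphs that become a path when one vertex is deleted.

Jansen observed that the exponential-time hypothesis~\cite{IPZ} excludes a
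running time of $\Os(2^{o(k)})$. Manuscripts from 2026 report subexponential
algorithms for satisfiability at every fixed clause width; see Kundu et
al.~\cite{Kundu} for an account. We therefore reduce from formulas of unbounded
width, which those algorithms do not cover. Our reductions use the standard
grouping of variables~\cite{Cygan,LMS}, Schuler's width reduction~\cite{Schuler},
and the idea of batch codes~\cite{IKOS}. Chains of 2-SAT implications have been
used to simulate computations in work on backdoors~\cite{Lampis}.

\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and proves three simple facts. The
algorithms are in Section~\ref{sec:alg} and the lower bounds are in
Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs.}
Host graphs are finite, simple and undirected. Auxiliary multigraphs may have
loops and parallel edges. Paths are simple and nonempty, and we often identify a
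path with its vertex set. We write $[n]=\{1,\dots,n\}$. A graph with $n$
vertices, $m$ edges and $c$ components has cyclomatic number $m-n+c$. Its
\emph{2-core} is what remains after repeatedly deleting vertices of degree at
most one. The following bound is also used in~\cite{Jansen}.

\begin{proposition}\label{prop:sk}
A graph of cyclomatic number $k$ has at most $2k$ branch vertices.
\end{proposition}
\begin{proof}
The 2-core also has cyclomatic number~$k$. If it has $c$ components, then the
nonnegative numbers $\deg(v)-2$ sum to $2k-2c$ over its vertices. Each branch
vertex contributes at least one. \qed
\end{proof}

For a graph~$H$, let $Z(H)=\sum_J(6/25)^{|J|}$, where $J$ ranges over the
independent sets of~$H$, including the empty set. We need a weighted form of the
familiar Fibonacci bound on the number of independent sets of a forest~\cite{PT}.

\begin{proposition}\label{prop:ind}
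Every forest $H$ on $n$ vertices satisfies $Z(H)\ge(6/5)^n$.
\end{proposition}
\begin{proof}
This is clear for $n=0$. Otherwise take a vertex $v$ of degree at most one. By
induction,
\[
 Z(H)=Z(H-v)+\tfrac{6}{25}Z(H-N[v])
 \ge\left(\tfrac65\right)^{n-1}+\tfrac{6}{25}\left(\tfrac65\right)^{n-2}
 =\left(\tfrac65\right)^n,
\]
as required. \qed
\end{proof}

\textbf{Hitting set.}
A minimum hitting set for a list of subpaths of one path can be found greedily in
polynomial time. The same holds for subpaths of a cycle: try each vertex as a
member of the solution, and delete it together with the paths it hits.

\textbf{Satisfiability.}
A 2-CNF formula has at most two literals per clause; we allow the empty clause.
Its satisfiability can be decided in polynomial time~\cite{APT}. The next fact is
a standard consequence of closure under majority~\cite{Schaefer}.

\begin{proposition}\label{prop:helly}
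Given a 2-CNF formula $\Phi$ and a set $A$ of variables, one can find in
polynomial time either a satisfying assignment that makes all of $A$ false, or a
set $A'\subseteq A$ with $|A'|\le2$ such that every satisfying assignment makes
some variable of $A'$ true.
\end{proposition}
\begin{proof}
Suppose that no satisfying assignment makes all of $A$ false, and let
$A'\subseteq A$ be minimal with this property. If $A'$ has three distinct members
$a_1,a_2,a_3$, take for each $i$ a satisfying assignment that makes
$A'\setminus\{a_i\}$ false. In every clause, some literal is true in at least two
of these assignments. Their coordinatewise majority therefore satisfies $\Phi$,
and it makes all of $A'$ false, a contradiction. So $|A'|\le2$, and we can try all
such sets. \qed
\end{proof}

By the \emph{CNF hypothesis} we mean the following statement: there is no
$\alpha<1$ for which a bounded-error randomized algorithm decides all CNF formulas
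with $n$ variables and $m$ clauses in time $2^{\alpha n}(n+m)^{\Oh(1)}$. The width
of the clauses is unrestricted. The deterministic version is called CNF-ESH
in~\cite{ESH}.

\section{Algorithms}\label{sec:alg}

This section gives two algorithms for the following problem.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\HPG\hfill\textbf{Parameter:} $s$.\\
\textbf{Input:} A graph $G$ with $s$ branch vertices, a list $\cP$ of paths
in~$G$, and an integer~$t$.\\
\textbf{Question:} Do at most $t$ vertices suffice to meet all paths of~$\cP$?
\end{minipage}}
\medskip

Section~\ref{sec:forest} describes the structure of an optimal solution, and
Section~\ref{sec:conflict} turns this into a branching algorithm.
Section~\ref{sec:sample} speeds the algorithm up by sampling.

\subsection{Solutions as Forests}\label{sec:forest}

We first apply the preprocessing of~\cite{Jansen}. Let $v$ have degree at most
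one. If $\{v\}$ is a path of~$\cP$, we delete $v$ and all paths containing it, and
decrease~$t$ by one. Otherwise every path containing $v$ also contains its
neighbor, so we may remove $v$ from the graph and from all paths. Repeating this
reduces $G$ to its 2-core. Components that are cycles are then solved optimally
and removed, with $t$ adjusted accordingly. None of these steps changes~$s$.

Let $S$ be the set of branch vertices. Each component $C$ of $G-S$ is now a path,
which we call a \emph{thread}. Exactly two edges join $C$ to~$S$, one at each end
of~$C$. Their endpoints in~$S$, which may coincide, are the \emph{anchors}
of~$C$. We regard a thread as an edge between its anchors, so that sets of threads
define multigraphs on~$S$.

Let $\opt(C)$ be the least number of vertices that hit all paths of $\cP$
contained in~$C$. A set attaining this minimum is \emph{locally optimal}. The
\emph{excess} of a hitting set $X$ on $C$ is $\ex_X(C)=|X\cap C|-\opt(C)\ge0$. Put
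\[
 r=s+\sum_C\opt(C)-t .
\]
Taking all of $S$ and a locally optimal set in each thread gives a hitting set of
size $t+r$. Hence the answer is \yes if $r\le0$. It is \no if $r>s$, since then
$t<\sum_C\opt(C)$. From now on we assume $1\le r\le s$.

Jansen showed that excess at most one suffices on every thread. His exchange
argument gives more when it is applied to several threads at once.

\begin{lemma}\label{lem:forest}
Every \yes-instance has a hitting set $X^*$ of size at most $t$ with the following
properties. Each thread has excess zero or one. The threads of excess one have
their anchors outside~$X^*$, and they are the edges of a forest $H^*$ on the
vertex set $S\setminus X^*$. This forest has at least $r$ trees, counting isolated
vertices.
\end{lemma}
\begin{proof}
Among the minimum hitting sets, choose $X^*$ with as many vertices in $S$ as
possible. Form a multigraph on $S$ with $\ex_{X^*}(C)$ copies of every thread~$C$,
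and with one loop at every vertex of $X^*\cap S$. Let $K$ be a component that
contains a copy of a thread. We claim that $K$ is a tree.

Suppose instead that $|E(K)|\ge|V(K)|$. Obtain $X'$ from $X^*$ by adding all of
$V(K)$, and by replacing $X^*\cap C$ with a locally optimal set for each thread
$C$ that occurs in~$K$. A path that meets such a thread either lies inside it or
contains one of its anchors. So $X'$ is a hitting set, of size
$|X^*|-|E(K)|+|V(K)|$. Minimality gives $|E(K)|=|V(K)|$. At least one edge of $K$
is a thread, so fewer than $|V(K)|$ vertices of $K$ lie in~$X^*$. Thus $X'$ is a
minimum hitting set with more vertices in~$S$, a contradiction.

A tree has no loops and no parallel edges, which proves all assertions but the
last. If $H^*$ has $r^*$ trees, then
\[
 t\ge|X^*|=\sum_C\opt(C)+|X^*\cap S|+|E(H^*)|=\sum_C\opt(C)+s-r^* ,
\]
and therefore $r^*\ge r$. \qed
\end{proof}

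\subsection{Branching on Conflicts}\label{sec:conflict}

Fix $U\subseteq S$. A thread is \emph{inner} if both of its anchors are in~$U$. It
is a \emph{boundary} thread if one anchor is in $U$ and the other is not. Let $F$
be a set of inner threads. A hitting set $X$ \emph{respects} $(U,F)$ if
$X\cap U=\emptyset$, its excess is at most one on the threads of~$F$, and its
excess is zero on all other inner threads. Both algorithms rest on the next lemma.

\begin{lemma}\label{lem:key}
There is a polynomial-time algorithm that, given $(U,F)$ with $|U|-|F|\ge r$,
returns one of the following:
\begin{enumerate}
\item a hitting set of size at most~$t$; or
\item a set $W$ of at most two boundary threads, such that every hitting set that
respects $(U,F)$ has positive excess on some thread of~$W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each inner thread the budget $b(C)=\opt(C)+1$ if $C\in F$, and
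$b(C)=\opt(C)$ otherwise. An \emph{arm} is a nonempty subpath of a thread that
starts at a vertex adjacent to~$U$. The arms of an inner thread are its prefixes
and its suffixes. The arms of a boundary thread all start at the same end, so they
are nested. For arms $Q,Q'$ of~$C$, let $\opt(C;Q,Q')$ be the least number of
vertices of $C$ that hit $Q$, $Q'$ and all paths of $\cP$ contained in~$C$. This
number is computable in polynomial time.

Consider a path $P\in\cP$ with $\emptyset\ne P\cap S\subseteq U$. A component of
$P-S$ that contains no endpoint of $P$ is an entire inner thread, and we say that
$P$ \emph{crosses} it. There are at most two other components. They are arms, and
we call them the \emph{end pieces} of~$P$.

We build a 2-CNF formula $\Phi$ with a variable $x_Q$ for each arm~$Q$. It has two
kinds of clauses.
\begin{enumerate}
\item[(a)] For every inner thread $C$ and all arms $Q,Q'$ of $C$, possibly equal,
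with $\opt(C;Q,Q')>b(C)$, it has the clause $\neg x_Q\vee\neg x_{Q'}$.
\item[(b)] For every $P\in\cP$ with $\emptyset\ne P\cap S\subseteq U$ that crosses
no thread of positive budget, it has the disjunction of the variables of the end
pieces of~$P$. This clause may be empty.
\end{enumerate}
Call an arm $Q$ of a boundary thread $C$ \emph{expensive} if
$\opt(C;Q,Q)>\opt(C)$. Apply Proposition~\ref{prop:helly} to $\Phi$ and the set
$A$ of variables of expensive arms.

Suppose that we obtain a satisfying assignment in which all of $A$ is false. Call
an arm true if its variable is true. We construct a set~$X$, starting with
$S\setminus U$. In an inner thread~$C$, consider the shortest true prefix and the
shortest true suffix, as far as they exist. By~(a), at most $b(C)$ vertices
suffice to hit these arms and the paths contained in~$C$. Add such vertices
to~$X$, taking at least one if $b(C)>0$. They hit every true arm of~$C$. In a
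boundary thread no true arm is expensive, so we can add a locally optimal set that
hits the shortest true arm, if there is one. In every other thread we add any
locally optimal set. Then
\[
 |X|\le s-|U|+|F|+\sum_C\opt(C)\le t .
\]
A path of $\cP$ that lies in a thread, contains a vertex of $S\setminus U$, or
crosses a thread of positive budget is hit by construction. Every other path has a
true end piece by~(b), and $X$ hits that piece. We return~$X$.

Otherwise we obtain a set $A'\subseteq A$ of size at most two. We return the set
$W$ of threads that contain the corresponding arms. Let $X$ be a hitting set that
respects $(U,F)$, and make $x_Q$ true exactly when $X$ meets~$Q$. The clauses~(a)
hold because $|X\cap C|\le b(C)$ for all inner threads. For a path $P$ as in~(b),
the set $X$ avoids $P\cap S$ and all threads that $P$ crosses, so it meets an end
piece of~$P$. Hence $\Phi$ is satisfied, and some variable of $A'$ is true. Thus
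$X$ meets an expensive arm of a thread in~$W$, and it has positive excess on that
thread. \qed
\end{proof}

We will apply the lemma as follows. Let $X^*$ and $H^*$ be as in
Lemma~\ref{lem:forest}. If $U\subseteq V(H^*)$ and $F$ is the edge set of
$H^*[U]$, then $X^*$ respects $(U,F)$. So whenever Lemma~\ref{lem:key} returns a
set~$W$ for such a pair, $W$ contains an edge of~$H^*$.

\begin{theorem}\label{thm:det}
\HPG can be solved deterministically in time $3^s(|G|+|\cP|)^{\Oh(1)}$.
\end{theorem}
\begin{proof}
For every $R\subseteq S$ of size~$r$, start the following recursion at
$(U,F)=(R,\emptyset)$. Apply Lemma~\ref{lem:key}. If it returns a hitting set,
answer \yes. Otherwise, for each $C\in W$, let $v$ be the anchor of $C$
outside~$U$, and recurse on $(U\cup\{v\},F\cup\{C\})$. If no call finds a hitting
set, answer \no.

Every call has $|U|-|F|=r$, so the lemma applies. Each recursion tree is binary
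and has depth at most $s-r$. The total number of calls is at most
$2\binom{s}{r}2^{s-r}\le2\cdot3^s$.

The answer \yes is always correct. Conversely, consider a \yes-instance, and let
$R$ contain one vertex from each of $r$ different trees of~$H^*$. Call $(U,F)$
\emph{good} if it is a subgraph of $H^*$ whose components lie in different trees.
The pair $(R,\emptyset)$ is good. For a good pair, $F$ is the edge set of
$H^*[U]$, because a connected subgraph of a tree is induced. So a call on a good
pair either finds a hitting set or recurses on an edge of~$H^*$, which gives
another good pair. The recursion is finite, so a hitting set is found. \qed
\end{proof}

\subsection{Sampling the Roots}\label{sec:sample}

The algorithm above insists on a single root in each tree that it grows. This is
wasteful for large trees, where a random set is likely to contain many vertices.
We now allow any nonempty independent set in each tree. The surplus roots are
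discarded when the branching first reaches them.

\begin{theorem}\label{thm:rand}
There is a randomized algorithm for \HPG with running time
$(8/3)^s(|G|+|\cP|)^{\Oh(1)}$ that rejects every \no-instance and accepts every
\yes-instance with probability at least~$2/3$.
\end{theorem}
\begin{proof}
We describe one trial. It maintains a forest of \emph{recorded} threads on~$S$,
initially without edges. The trees of this forest are called \emph{clusters}. A
cluster is \emph{inactive}, \emph{tentative} or \emph{permanent}, and clusters of
the last two kinds are \emph{active}. At the start, put each vertex of $S$ into a
set $I$ independently with probability~$3/8$. The vertices of $I$ form tentative
clusters, and all other vertices form inactive clusters. Then repeat the following
steps.
\begin{enumerate}
\item If fewer than $r$ clusters are active, give up. Otherwise let $U$ be the
union of the active clusters, and let $F$ be the set of their recorded threads.
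Note that $|U|-|F|$ is the number of active clusters.
\item Apply Lemma~\ref{lem:key}. If it returns a hitting set, accept. If it
returns $W=\emptyset$, give up.
\item Choose $C\in W$ uniformly at random and record it. This merges an active
cluster $K$ with an inactive cluster.
\item If $K$ was permanent, the merged cluster is permanent. If $K$ was tentative,
toss a coin. With probability $3/5$ we \emph{keep} the merged cluster, making it
permanent. With probability $2/5$ we \emph{drop} it, making it inactive.
\end{enumerate}
Each round merges two clusters, so a trial takes polynomial time. It never accepts
a \no-instance. We show that it accepts a \yes-instance with probability at least
$(3/8)^s$. Then $\lceil2(8/3)^s\rceil$ independent trials prove the theorem.

Fix $X^*$ and $H^*$ as in Lemma~\ref{lem:forest}. Call $I$ \emph{suitable} if it
avoids~$X^*$, is independent in~$H^*$, and meets every tree of~$H^*$.

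\begin{claim}
Conditioned on a suitable set~$I$, the trial accepts with probability at least
\[
 \prod_{T}\ 2^{-(|T|-1)}\cdot\tfrac35\cdot\left(\tfrac25\right)^{|I\cap T|-1},
\]
where $T$ ranges over the trees of $H^*$ with $|T|\ge2$ vertices.
\end{claim}
\begin{proof}
We describe one sequence of random outcomes that maintains the following
invariant. All recorded threads are edges of~$H^*$, and all active clusters lie
in~$H^*$. Each tree of $H^*$ contains at least one active cluster, and if it
contains several, then all of them are tentative. The invariant holds initially.

Under the invariant, at least $r$ clusters are active. Moreover, $F$ is the edge
set of $H^*[U]$. Indeed, in a tree with one active cluster, that cluster is an
induced subtree. In a tree with several, they are single vertices of~$I$, and $I$
is independent. So the trial either accepts, or obtains a set $W$ that contains an
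edge of~$H^*$. In the latter case we prescribe the choice of such an edge, which
has probability at least~$1/2$. If a coin is tossed, we prescribe ``keep'' when
$K$ is the only active cluster in its tree, and ``drop'' otherwise. This preserves
the invariant.

Along this sequence the trial never gives up, so it accepts. In a tree $T$ it
records at most $|T|-1$ threads, drops at most $|I\cap T|-1$ times and keeps at
most once. It does nothing in a tree with one vertex. The bound follows.
\hfill$\lrcorner$
\end{proof}

Sum this bound over all suitable sets~$I$, weighted by their probabilities. The
sum factors over the vertices of $X^*\cap S$ and the trees of~$H^*$. A vertex of
$X^*\cap S$ contributes~$5/8$, and a tree with one vertex contributes~$3/8$. A
tree $T$ with $n\ge2$ vertices contributes
\[
 2^{-(n-1)}\sum_{J}\left(\tfrac38\right)^{|J|}\left(\tfrac58\right)^{n-|J|}
 \cdot\tfrac35\cdot\left(\tfrac25\right)^{|J|-1}
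 =3\left(\tfrac5{16}\right)^n\bigl(Z(T)-1\bigr),
\]
where $J$ ranges over the nonempty independent sets of~$T$. We have
$3(Z(T)-1)\ge(6/5)^n$. For $n=2$, both sides equal $36/25$. For $n\ge3$, this
follows from Proposition~\ref{prop:ind} and $(6/5)^n\ge3/2$. So $T$ contributes at
least $(3/8)^n$, and the whole product is at least $(3/8)^s$. \qed
\end{proof}

Combining the two theorems with Proposition~\ref{prop:sk} gives the improvement of
Jansen's bound.

\begin{corollary}\label{cor:k}
On graphs of cyclomatic number~$k$, \HPG can be solved deterministically in time
$\Os(9^k)$, and with one-sided error in time $\Os((64/9)^k)$.
\end{corollary}

\section{Hardness proofs}\label{sec:hard}

We now show that the base must exceed two for both parameters. Throughout this
section, algorithms may be randomized with bounded error.

\subsection{Branch Vertices}

It is convenient to work with the following abstraction. A \emph{rule system}
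consists of a loopless multigraph $(V,E)$, a set of Boolean variables, each with a
\emph{home} in~$V$, and a list of rules. A \emph{rule} is a triple $(U,D,W)$. Here
$U\subseteq V$ is nonempty, $D$ is a set of edges with both ends in~$U$, and $W$
is a set of at most two \emph{terminals}. A terminal is an edge with an end
in~$U$, or a literal whose variable has its home in~$U$. A set $Y\subseteq V\cup E$
together with a truth assignment \emph{obeys} the rule if $Y$ meets
$U\cup D\cup W$, or if $W$ contains a true literal. It is a \emph{solution} of
size $|Y|$ if it obeys all rules.

\begin{lemma}\label{lem:rules}
Given a rule system and an integer~$t$, one can construct in polynomial time an
instance of \HPG with at most $|V|$ branch vertices that is a \yes-instance if and
only if the system has a solution of size at most~$t$.
\end{lemma}
\begin{proof}
Start with the complete graph on~$V$. Represent each edge $e\in E$ by a new
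vertex~$e$ adjacent to its two ends. Represent each variable $z$ by two new
vertices $z,\bar z$ that form a triangle with its home, and put the path
$(z,\bar z)$ into~$\cP$.

For a rule $(U,D,W)$, choose a walk $u_0,\dots,u_\ell$ of length $\Oh(|U|+|D|)$ in
the complete graph on~$U$ with the following properties. It visits all of~$U$.
Each edge of $D$ is assigned to its own step of the walk, which goes between the
ends of that edge. The first terminal $a$ is adjacent to $u_0$, and the second
terminal $a'$ is adjacent to~$u_\ell$, as far as these terminals exist. Create
fresh variables $z_0,\dots,z_\ell$ with homes $u_0,\dots,u_\ell$, represented as
above. Add to $\cP$ the paths
\begin{gather*}
 P_0=(a,u_0,z_0),\qquad P_{\ell+1}=(\bar z_\ell,u_\ell,a'),\\
 P_i=(\bar z_{i-1},u_{i-1},e_i,u_i,z_i)\quad\text{for } i\in[\ell].
\end{gather*}
Here $e_i$ is the edge assigned to step~$i$, and entries that do not exist are
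omitted. The budget is $t+\nu$, where $\nu$ counts the original and the fresh
variables. All vertices outside $V$ have degree two.

Given a solution, take $Y$ and the true literals of the original variables. For
each rule, these hit some path~$P_j$. Adding $z_i$ for $i<j$ and $\bar z_i$ for
$i\ge j$ hits the other paths of the rule.

Conversely, let $X$ be a hitting set of size at most $t+\nu$. If $X$ contains both
$z$ and~$\bar z$, we may replace $\bar z$ by the home of~$z$, because every path
through $\bar z$ other than $(z,\bar z)$ contains that home. So we may assume that
$X$ contains exactly one literal of every variable. This defines a truth
assignment, and $Y=X\cap(V\cup E)$ has size at most~$t$. For each rule, the
$\ell+1$ chosen fresh literals hit only $\ell+1$ of its $\ell+2$ paths. The
remaining path is hit in $U\cup D\cup W$, so the rule is obeyed. \qed
\end{proof}

Call a set $Y\subseteq V\cup E$ \emph{clean} if no edge in $Y$ has an end in~$Y$.
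If a solution contains both an edge $uv$ and the vertex~$v$, we can replace the
edge by~$u$, since every rule that mentions the edge has $u$ or $v$ in its
set~$U$. So it suffices to consider clean solutions. We say that $Y$
\emph{covers} a set $X\subseteq V\cup E$ if every element of $X$ belongs to~$Y$ or
is an edge with an end in~$Y$.

The next lemma provides a gadget with more than $2^{15}$ distinguishable states.
Its copies will share one vertex, so each copy costs only $15$ branch vertices.

\begin{lemma}\label{lem:gadget}
There are a loopless multigraph $(V_0,E_0)$ with $16$ vertices, a vertex
$h\in V_0$, and a family $\cX$ of $33671$ \emph{states} with the following
properties. Each state is a clean subset of $(V_0\setminus\{h\})\cup E_0$ of
size~$12$. For every clean set $Y$ of size at most~$12$, one of the following
holds.
\begin{enumerate}
\item[(i)] $Y$ is a state, and it covers no other state.
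\item[(ii)] There is a set $W$ of at most two edges, each outside $Y$ and with an
end outside~$Y$, that meets every state covered by~$Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{head} of the multigraph consists of a cycle $x_1x_2x_3x_4$, two vertices
$w_1,w_2$, and four \emph{spokes} $x_1w_1$, $x_2w_1$, $x_3w_2$, $x_4w_2$. We put
$h=x_1$. There are also ten \emph{tail vertices} $y_1,\dots,y_{10}$, in this
order, each joined to $h$ by two parallel \emph{tail edges}.

There are two kinds of states. A \emph{mixed state} consists of one cycle edge,
one spoke, and one edge at every tail vertex. To define the other kind, call a
three-element set $R\subseteq V_0\setminus\{h\}$ \emph{admissible} if it contains
a tail vertex or equals $\{x_2,x_3,x_4\}$. Let $L(R)$ be the set of tail vertices
that come after all tail vertices of~$R$. A \emph{plain state} with triple $R$
consists of all vertices outside $\{h\}\cup R\cup L(R)$, together with one edge at
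every vertex of~$L(R)$. All states are clean and have size~$12$. There are
$\binom{j+4}{2}$ admissible triples whose last tail vertex is~$y_j$, so the number
of states is
\[
 16\cdot2^{10}+2^{10}+\sum_{j=1}^{10}\binom{j+4}{2}2^{10-j}
 =16384+1024+16263=33671 .
\]

Let $Y$ be clean with $|Y|\le12$. At least four vertices lie outside~$Y$. Each
edge that we put into $W$ below has exactly one end in~$Y$, so it does not belong
to~$Y$.

\emph{Case 1: $h\notin Y$, and $Y$ covers a plain state $X$ with triple~$R$.}
Then $Y$ contains the vertices of~$X$. For each $y\in L(R)$, it contains $y$ or
the edge of $X$ at~$y$. This accounts for twelve elements, so $Y$ contains nothing
else. Hence $R$ is the set of vertices other than $h$ that are neither in $Y$ nor
incident with an edge of~$Y$. In particular, all plain states covered by $Y$ have
triple~$R$. No mixed state is covered: if $R$ contains a tail vertex, then $Y$
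covers no edge at that vertex, and otherwise $Y$ covers no cycle edge. If $Y$
contains a vertex $y\in L(R)$, then (ii) holds with the two edges at~$y$. If it
does not, then $Y=X$ and (i) holds.

\emph{Case 2: $h\in Y$, and some tail vertex is outside~$Y$.}
Let $y$ be the last such vertex. If $Y$ covers a plain state with triple~$R$, then
all vertices outside $Y$ lie in $R\cup L(R)$. There are at least four of them, so
one lies in $L(R)$, and hence $y\in L(R)$. Thus every covered state, plain or
mixed, has an edge at~$y$. So (ii) holds with the two edges at~$y$.

In the remaining cases $Y$ covers no plain state. For $h\notin Y$, this is because
Case~1 does not apply. For $h\in Y$, all tail vertices are in~$Y$, and the vertices
outside $Y$ cannot fit into a triple. We may assume that $Y$ covers a mixed state,
as otherwise (ii) holds with $W=\emptyset$.

\emph{Case 3: $h\notin Y$, and $Y$ contains a tail vertex.}
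Then (ii) holds with the two edges at that vertex.

\emph{Case 4: none of the above.}
If $h\in Y$, then $Y$ contains all ten tail vertices. If $h\notin Y$, then it
contains an edge at each of them. So $Y$ has at most two elements in the head, and
these cover a cycle edge and a spoke. There are four possibilities.
\begin{itemize}
\item $Y$ contains no cycle edge and exactly one cycle vertex. Take for $W$ the
two cycle edges at that vertex.
\item $Y$ contains two cycle vertices. Take for $W$ the two spokes at these
vertices.
\item $Y$ contains a cycle edge and a head vertex. Take for $W$ the one or two
spokes at that vertex.
\item $Y$ contains a cycle edge and a spoke. Then $h\notin Y$, so $Y$ is a mixed
state. It contains no vertex and therefore covers no other state.
\end{itemize}
Statement (ii) holds in the first three cases, and (i) holds in the last. \qed
\end{proof}

A state covers itself, so it cannot satisfy~(ii). Hence every state satisfies~(i).

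\begin{theorem}\label{thm:lbs}
Let $\gamma=33671^{1/15}>2.0036$. If \HPG can be solved in time $\Os(c^s)$ for
some $c>1$, then \SAT can be solved in time $2^{\alpha n}(n+m)^{\Oh(1)}$ for every
$\alpha>\log c/\log\gamma$. In particular, the CNF hypothesis excludes every
$c<\gamma$.
\end{theorem}
\begin{proof}
For a clean set $Y$ of size at most $12$ in the gadget, let $U_Y=V_0\setminus Y$.
Let $D_Y$ be the set of edges that have both ends in $U_Y$ and are not in~$Y$. A
set $X$ avoids $U_Y\cup D_Y$ exactly when $Y$ covers~$X$. If $Y$ is not a state,
take $W$ from Lemma~\ref{lem:gadget}(ii) and form the rule $(U_Y,D_Y,W)$. Every
state obeys this rule, and $Y$ does not. We call these the \emph{gadget rules}.

Fix an integer $b$ and put $\theta=\lfloor b\log_2 33671\rfloor$. Split the
variables of the formula into $g=\lceil n/\theta\rceil$ groups of size at
most~$\theta$. Give each group $b$ copies of the gadget, with their gadget rules,
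and fix a surjection from $\cX^b$ onto the truth assignments of the group.
Identify the vertices $h$ of all copies, and set $t=12bg$.

For each clause, create variables $z_1,\dots,z_{g-1}$ with home~$h$. Consider a
group~$i$ and a tuple $(X_1,\dots,X_b)\in\cX^b$ whose assignment makes no literal
of the clause true. For each such group and tuple, add the rule
\[
 \Bigl(\,\bigcup_{a\in[b]}U_{X_a},\ \bigcup_{a\in[b]}D_{X_a},\
 \{\bar z_{i-1},z_i\}\Bigr).
\]
Here the sets for $X_a$ are taken in the $a$-th copy of the group, and the
undefined literals $\bar z_0$ and $z_g$ are omitted.

Let $Y$ be a clean solution of size at most~$t$. By the gadget rules, its
restriction to each copy is a state or has at least $13$ elements. If $h\in Y$,
then no restriction is a state, and $|Y|\ge1+12bg>t$. So $h\notin Y$, and the
budget forces every restriction to be a state.

Now let $Y$ be any union of states, one per copy. It obeys the gadget rules and
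encodes a truth assignment for the formula. By Lemma~\ref{lem:gadget}(i), it avoids
the first two sets of the displayed rule exactly when group $i$ is in the states
$(X_1,\dots,X_b)$. If no group satisfies a given clause, the rules of that clause
therefore demand
\[
 z_1\wedge(\bar z_1\vee z_2)\wedge\dots\wedge(\bar z_{g-2}\vee z_{g-1})
 \wedge\bar z_{g-1},
\]
which is impossible. If group $i$ satisfies the clause, then these rules are obeyed
by making $z_j$ true exactly for $j<i$. So the system has a solution of size at
most $t$ if and only if the formula is satisfiable.

For fixed $b$, Lemma~\ref{lem:rules} yields in polynomial time an equivalent
instance with $s\le15b\lceil n/\theta\rceil+1$. As $b$ grows, $15b/\theta$ tends to
$1/\log_2\gamma$. For large enough~$b$ we thus have $c^s=\Oh(2^{\alpha n})$. \qed
\end{proof}

\subsection{Cyclomatic Number}

The previous construction creates many cycles, so we need a different one for the
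parameter~$k$. We store ternary digits in a matrix, at a cost of about $3/2$ in the
cyclomatic number per digit. The drawback is that our paths read only one digit in
each row. We overcome this with an erasure code.

Consider an unknown $L\times g$ matrix over~$\mathbb F_3$. A \emph{test} prescribes
values for some entries, at most one in each row. Its \emph{width} is the number of
these entries. A matrix \emph{avoids} the test if it differs from at least one
prescribed value.

\begin{lemma}\label{lem:ladder}
Let $g\ge4$ be even. Given $\mu$ tests of width at most~$\omega$, one can construct
in time polynomial in $L$, $g$, $\mu$ and $2^{g\omega}$ an instance of \HPG with
cyclomatic number $L(3g/2+2)$ that is a \yes-instance if and only if some matrix
avoids all tests.
\end{lemma}
\begin{proof}
Start with a path $z_0,\dots,z_L$. For each row~$i$, add a ladder with $g/2$ rungs,
whose $g$ vertices correspond to the entries of the row. Join $z_{i-1}$ to both
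vertices of the first rung, and $z_i$ to both vertices of the last rung. Each
ladder raises the cyclomatic number by $g/2+2$, and each ladder vertex has degree
three. For any two edges at a ladder vertex, some path from $z_{i-1}$ to $z_i$
through the ladder uses both: follow one rail, and change rails at the rung if it
is one of the two edges.

Next replace each ladder vertex by a cycle of length six. Three alternate vertices
of this hexagon, its \emph{corners}, take over the three incident edges. The other
three are its \emph{sides}, labeled by the elements of~$\mathbb F_3$. Each
replacement raises the cyclomatic number by one, which gives the stated total.

For each hexagon, put into $\cP$ the three paths obtained by deleting one corner.
Set $t=Lg$. A hitting set of size at most $t$ must then consist of one side from
each hexagon. Such sets correspond to matrices.

Suppose that a test prescribes the value $a$ for an entry in row~$i$. In the
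hexagon of this entry, consider the two corners adjacent to side~$a$. Choose a path
from $z_{i-1}$ to $z_i$ through the original ladder that uses the edges belonging
to these two corners. To lift this path to the new graph, we must choose one of two
arcs in every hexagon it visits. In the hexagon of the tested entry, take the arc
that contains the two sides other than~$a$. In all other hexagons, allow either
arc. The two arcs have no side in common. Hence a set of one side per hexagon
misses some allowed lift if and only if the tested entry equals~$a$.

Concatenate allowed lifts for the tested rows with the edges $z_{i-1}z_i$ for the
other rows, in all possible ways. Add the resulting paths to~$\cP$; there are at
most $2^{g\omega}$ of them per test. All of them are hit if and only if the matrix
avoids the test. \qed
\end{proof}

The following is the usual random construction of sparse parity checks,
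cf.~\cite{LMSS,SS}. We include the proof for completeness.

\begin{lemma}\label{lem:code}
For every $\eta\in(0,1)$ there are constants $d$ and $\beta>0$ with the following
property. For all large~$L$, one can sample in polynomial time at most $\eta L$
subsets of~$[L]$, called \emph{checks}, each of size at most~$d$, such that with
probability at least $2/3$ every nonempty $Q\subseteq[L]$ with $|Q|\le\beta L$
meets some check in exactly one element.
\end{lemma}
\begin{proof}
Take $M=\lceil\eta L/2\rceil$ empty checks. Each element of $[L]$ makes five
independent uniform choices of a check, and joins the chosen checks. If a set of
size $z$ meets no check in exactly one element, then its $5z$ choices fall into at
most $5z/2$ checks. For $1\le z\le\eta L/5$, the probability that this happens for
some set of size $z$ is at most
\[
 \binom Lz\binom{M}{\lfloor5z/2\rfloor}\Bigl(\frac{5z}{2M}\Bigr)^{5z}
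 \le\Bigl[\,e\Bigl(\frac{5e}{\eta}\Bigr)^{5/2}\Bigl(\frac zL\Bigr)^{3/2}\Bigr]^z .
\]
Choose $\beta\le\eta/5$ so that the bracket is at most $1/4$ whenever
$z\le\beta L$. The probabilities then sum to at most~$1/3$. Finally, split each
check into as few parts as possible of size at most $d=\lceil20/\eta\rceil$. This
preserves the required property. It leaves at most $M+5L/d$ checks, which is at
most $\eta L$ for large~$L$. \qed
\end{proof}

A \emph{codeword} is a vector in $\mathbb F_3^L$ whose entries sum to zero on every
check. The codewords form a space of dimension at least $(1-\eta)L$. By Gaussian
elimination we find a set $J$ of at least $(1-\eta)L$ positions such that every
assignment to $J$ extends to a codeword.

Suppose that the sampling succeeded and that $|Q|\le\beta L$. Repeatedly take a
check that contains exactly one unresolved position of~$Q$, and solve for that
position. This produces a set $N(Q)\subseteq[L]\setminus Q$ of size at most $d|Q|$,
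together with linear formulas that compute the entries of any codeword on $Q$ from
its entries on~$N(Q)$. We call this \emph{decoding}~$Q$.

\begin{theorem}\label{thm:lbk}
Let $\kappa=9^{1/3}>2.08$. If \HPG can be solved in time $\Os(c^k)$ for some $c>1$,
where $k$ is the cyclomatic number, then \SAT can be solved in time
$2^{\alpha n}(n+m)^{\Oh(1)}$ for every $\alpha>\log c/\log\kappa$. In particular,
the CNF hypothesis excludes every $c<\kappa$.
\end{theorem}
\begin{proof}
Choose an even integer~$g\ge4$, an integer~$b$ and a number $\eta\in(0,1)$ such
that, with $\theta=\lfloor b\log_23\rfloor$, the constant
\[
 \rho=\frac{b\,(3/2+2/g)}{\theta\,(1-\eta)}
\]
satisfies $\rho\log_2c<\alpha$. This is possible because $\rho$ can be made
arbitrarily close to $3/(2\log_23)=1/\log_2\kappa$. Take $d$ and $\beta$ from
Lemma~\ref{lem:code}. Let $\delta>0$ be a small constant, to be fixed below, and
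put $w=\lceil\delta n\rceil$. We may assume that $n$ is large.

We first reduce the width by Schuler's branching~\cite{Schuler}. Remove repeated
literals and tautological clauses. While some clause has more than $w$ literals,
either replace it by its first $w$ literals, or set these literals to false. A
branch has at most $m$ steps of the first kind and at most $1/\delta$ steps of the
second kind. So we obtain polynomially many formulas of width at most~$w$, one of
which is satisfiable if and only if the input is. After standard error reduction,
it suffices to treat one such formula.

Let $L$ be the least integer with $(1-\eta)Lg\ge b\lceil n/\theta\rceil$. Sample the
checks and compute~$J$. Split the variables into $\lceil n/\theta\rceil$ groups of
size at most~$\theta$. Give each group $b$ entries of its own in the rows $J$ of an
$L\times g$ matrix, and fix a surjection from $\mathbb F_3^b$ onto its truth
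assignments. For each column and each check, add a test for every assignment to the
check with nonzero sum. A matrix avoids these tests exactly when all of its columns
are codewords. Every truth assignment is encoded by such a matrix.

Now consider a clause. Its truth value depends on at most $bw$ entries. Let $A_j$
be the set of rows in which these entries occur in column~$j$. Define
\[
 Q_0=\emptyset,\qquad Q_j=Q_{j-1}\cup N(Q_{j-1})\cup A_j\quad\text{for }j\in[g].
\]
By induction, $|Q_j|\le(d+2)^jbw$. Since $L=\Theta(n)$, this is at most $\beta L$
when $\delta$ is small enough, so all these sets can be decoded. Let $B$ consist,
for each $j$, of the entries of column $j$ in the rows $Q_j\setminus Q_{j-1}$. These
entries lie in distinct rows. If column $j$ is a codeword, then its entries in $B$
determine it on all of~$Q_j$, and hence on~$A_j$. For each of the $3^{|B|}$
assignments to~$B$, compute the values on the sets $A_j$ by the decoding formulas.
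Add the assignment as a test if these values falsify the clause.

A matrix avoids all tests if and only if its columns are codewords and it encodes a
satisfying assignment. If a decoding gets stuck during the construction, we sample
new checks and start again; $n$ attempts all fail with probability at
most~$3^{-n}$.

Apply Lemma~\ref{lem:ladder}. The resulting instance has cyclomatic number
$k=\rho n+\Oh(1)$. Its size and its construction time are
$2^{\Oh(\delta n)}(n+m)^{\Oh(1)}$, where the constant in $\Oh(\delta n)$ does not
depend on~$\delta$. The assumed algorithm therefore decides it in time
$2^{(\rho\log_2c+\Oh(\delta))n}(n+m)^{\Oh(1)}$. For small enough~$\delta$ this is
within the claimed bound. \qed
\end{proof}

\section{Conclusion}

The tractability of \HPG is governed by the number of branch vertices, no matter
how many cycles run through them. Under the CNF hypothesis, the optimal base for
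randomized algorithms lies between $33671^{1/15}$ and $8/3$ for this parameter, and
between $9^{1/3}$ and $64/9$ for the cyclomatic number. We end with three
questions.

\begin{enumerate}
\item What is the optimal base for the number of branch vertices? A gadget as in
Lemma~\ref{lem:gadget} with more states per vertex would raise the lower bound.
\item Can Theorem~\ref{thm:rand} be derandomized with the same base?
\item The bound $s\le2k$ is nearly tight only when most branch vertices have degree
three. Can small degrees be exploited to reach time $\Os(4^k)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS}
N.~R. Aravind and R.~Saxena.
The parameterized complexity of terminal monitoring set.
In \emph{Proc. WALCOM}, 2024. arXiv:2406.01730.

\bibitem{APT}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean
formulas.
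\emph{Inf. Process. Lett.}, 8(3):121--123, 1979.

\bibitem{Cygan}
M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi,
S.~Saurabh, and M.~Wahlstr\"om.
On problems as hard as CNF-SAT.
\emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{Gima}
T.~Gima, Y.~Kobayashi, Y.~Okada, Y.~Otachi, and H.~Takaike.
Hitting geodesic intervals in structurally restricted graphs.
arXiv:2509.01413, 2025.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{IKOS}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai.
Batch codes and their applications.
In \emph{Proc. 36th STOC}, pages 262--271, 2004.

\bibitem{Jansen}
B.~M.~P. Jansen.
On structural parameterizations of Hitting Set: Hitting paths in graphs using
2-SAT.
\emph{J. Graph Algorithms Appl.}, 21(2):219--243, 2017. arXiv:1507.05890.

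\bibitem{Kundu}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{Lampis}
M.~Lampis.
Circuits and backdoors: Five shades of the SETH.
arXiv:2407.09683, 2024.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
\emph{ACM Trans. Algorithms}, 14(2), 2018.

\bibitem{LMSS}
M.~Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~A. Spielman.
Efficient erasure correcting codes.
\emph{IEEE Trans. Inf. Theory}, 47(2):569--584, 2001.

\bibitem{PT}
H.~Prodinger and R.~F. Tichy.
Fibonacci numbers of graphs.
\emph{Fibonacci Quart.}, 20(1):16--21, 1982.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc. 10th STOC}, pages 216--226, 1978.

\bibitem{Schuler}
R.~Schuler.
An algorithm for the satisfiability problem of formulas in conjunctive normal form.
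\emph{J. Algorithms}, 54(1):40--44, 2005.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
Expander codes.
\emph{IEEE Trans. Inf. Theory}, 42(6):1710--1722, 1996.

\bibitem{ESH}
Some problems are relative-incomplete and as hard as self-referential $K$-SAT.
Preprint, arXiv:2612.26054, 2026.

\end{thebibliography}

\end{document}
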